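# Vanishing of continuous Hochschild cohomology for algebras of locally measurable operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a von Neumann algebra with separable predual. We prove that the Hochschild cohomology of $LS(M)$ with coefficients in itself, computed with cochains continuous in the local measure topology, vanishes in every positive degree. Degree one is the known theorem that continuous derivations are inner. For finite type I algebras we also compute the cohomology without continuity, in all degrees.

## 1. Introduction

Let $M$ be a von Neumann algebra with centre $Z$. Let $U=LS(M)$ be its algebra of locally measurable operators, with the local measure topology. The coboundary of an $n$-linear map $\varphi:U^n\to U$ is
$$\partial\varphi(x_0,\dots,x_n)=x_0\varphi(x_1,\dots,x_n)+\sum_{i=1}^n(-1)^i\varphi(\dots,x_{i-1}x_i,\dots)+(-1)^{n+1}\varphi(x_0,\dots,x_{n-1})x_n .$$
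Write $HH^n(U,U)$ for the cohomology of all cochains and $H^n_c(U,U)$ for that of continuous cochains. In degree one these are derivations, respectively continuous derivations, modulo inner ones.

### Known results

Albeverio, Ayupov and Kudaybergenov [AAK] proved that, for $M$ of type I, every derivation of $U$ is the sum of an inner derivation and one induced from the centre of the finite part. In particular, continuous derivations are inner.

Ber, Chilin and Sukochev proved that $H^1_c(U,U)=0$ for every $M$ [BCS2]; see also [AK]. They also proved that derivations are automatically continuous for properly infinite $M$ [BCS1]. Ber, Kudaybergenov and Sukochev [BKS] proved that all derivations are inner in type II$_1$. This completed the theory in degree one.

In higher degrees, the bounded cohomology $H^n(M,M)$ has been studied extensively [SS]. It equals $H_c^n(U,U)$ for factors of type I or III, where $U=M$. In type II it is a different theory: $U$ is not locally convex, and cochains need not map $M^n$ into $M$. I know of no previous computation of $H^n_c(U,U)$, $n\ge2$, for any type II algebra, including the hyperfinite factor.

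### New results

**Theorem A.** *For every von Neumann algebra $M$ with separable predual,*
$$H^n_c(LS(M),LS(M))=0\qquad\text{for all } n\ge1 .$$

This includes the Murray–von Neumann algebra $S(M)$ when $M$ is finite, and $S(M,\tau)$ when $M$ is a semifinite factor. By Gerstenhaber's standard induction, the case $n=2$ shows that every formal associative deformation of $LS(M)$ with continuous coefficients is trivial.

Continuity cannot be omitted in any degree. The following complement, proved by standard homological algebra, extends the finite case of the theorem of [AAK] on $LS(M)$.

**Theorem B.** *Let $M$ be finite of type I and $n\ge1$. Then $HH^n(U,U)$ is isomorphic to the space of alternating maps $S(Z)^n\to S(Z)$ that are derivations in each variable. It vanishes if and only if $Z$ is atomic.*

### Quoted results

Besides standard noncommutative integration and reduction theory, Theorem A uses three results.

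* **(Q1)** For $M$ of type I or III, bounded Hochschild cohomology $H^n(M,M)$ vanishes for $n\ge1$ (Kadison–Ringrose, Christensen–Effros–Sinclair, Christensen–Sinclair; see [SS]).
* **(Q2)** A II$_1$ factor with separable predual contains a hyperfinite II$_1$ subfactor $R$ with $R'\cap M=\mathbb C$ [Po].
* **(Q3)** There is a contractive linear projection $\Pi$ of the completely bounded maps $CB(M,M)$ onto the right multiplications $R_b:x\mapsto xb$, such that $\Pi(R_bXR_y)=R_b\Pi(X)R_y$ for $b,y\in M$. This is the Christensen–Sinclair projection ([CS], [SS, §1.7]). It is a point-ultraweak limit of averages $\sum_j m_j^*X(m_j\,\cdot)$ with $\sum_j m_j^*m_j=1$, which gives the equivariance.

### Method

Formally, a primitive of a cocycle $\varphi$ is the average of $u^*\varphi(u,x_1,\dots,x_{n-1})$ over unitaries $u$. Such averages need not exist in $U$. We approximate $\varphi$ by cochains that are Lipschitz for the rank (§2), make these bounded on $L^2$ by a noncommutative Nikishin theorem (§4), and use rank estimates to obtain complete boundedness (§5). In type II$_1$, a further separation of variables makes the primitive continuous (§6).

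The use of points of maximal rank goes back to Flanders [Fl], and its polynomial form is modelled on [EGOW]. Lemma 4 is in the spirit of Kwapień's description of operators on $L^0$ [Kw].

## 2. Rank and generic points

In §§2–6, $M=\int^\oplus M_\omega\,d\mu(\omega)$ has separable predual, the $M_\omega$ are factors, and $\mu$ is a probability measure. The II$_1$ fibres carry normalized traces. We write the II$_\infty$ part as $M_0\bar\otimes B(\ell^2)$, with $M_0$ of type II$_1$, and use the product traces. On the type II part put $\tau=\int\tau_\omega\,d\mu$.

Elements of $U$ are measurable fields $x_\omega\in LS(M_\omega)$. For a matrix $x$ over $U$ define a function $\operatorname{Rk}x$ of $\omega$ as follows. On type II fibres it is the trace $\operatorname{Tr}\otimes\tau_\omega$ of the support of $x_\omega$. On the other fibres it is $0$ if $x_\omega=0$, and $\infty$ otherwise. Put
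$$[x](\omega)=1\wedge\inf\{\varepsilon: x_\omega=y+z,\ \|y\|\le\varepsilon,\ \operatorname{Rk}z\le\varepsilon\},$$
$$\|x\|_0=\int[x]\,d\mu,\qquad \operatorname{rk}x=\int(1\wedge\operatorname{Rk}x)\,d\mu=\lim_{\lambda\to\infty}\|\lambda x\|_0 .$$
The metric $\|x-y\|_0$ defines the local measure topology, in which $U$ is a complete topological algebra [Ye].

The rank is subadditive, additive on block diagonal matrices, and does not increase under multiplication. On each fibre it is lower semicontinuous. Hence $\operatorname{rk}$ is lower semicontinuous and defines a complete metric on $U$. By rescaling and semicontinuity, the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks. A matrix of a.e. finite rank has a Moore–Penrose inverse over $U$.

For a map $F$ into $U$ put $|F|=\sup_v\operatorname{rk}F(v)$. The continuous $m$-linear maps $U^m\to U$ are complete for $|\cdot|$. Every such map $F$ has the following property:

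**(2.1)** For each $\varepsilon>0$ there is $\delta>0$ such that $\operatorname{rk}F(x)\le\varepsilon$ whenever $\operatorname{rk}x_j\le\delta$ for some $j$.

Indeed, all multiples of $x_j$ are then close to $0$, and the other variables can be scaled close to $0$. So all multiples of $F(x)$ are close to $0$.

An F-space is a complete metrizable topological vector space.

**Lemma 1.** *Let $F$ be a continuous polynomial map from a complex F-space to matrices over $U$. There is $v^0$ such that, for each $v$, $\operatorname{Rk}F(v)\le\operatorname{Rk}F(v^0)$ a.e.*

We call $v^0$ *generic* and write $\operatorname{Rk}F=\operatorname{Rk}F(v^0)$.

*Proof.* First let $F(t)$ be a polynomial of degree $d$ in one variable over one fibre, with rank at most $c$ at infinitely many points. Consider multiplication by $F$ on polynomials of degree $<k$. Evaluation at $k+d$ such points bounds its rank by $(k+d)c$. Expansion in powers of $t-t_0$ bounds its rank below by $k\operatorname{Rk}F(t_0)$. Thus $\operatorname{Rk}F(t_0)\le c$ for all $t_0$.

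Consequently the rank is maximal outside a countable set of $t$. Returning to the general case, Fubini's theorem shows that for almost every $t\in\mathbb C$,
$$\operatorname{Rk}F(v+t(v'-v))\ge\max(\operatorname{Rk}F(v),\operatorname{Rk}F(v'))\quad\text{a.e.}\tag{2.2}$$
Let $\chi(s)=s/(1+s)$, $\chi(\infty)=1$. The function $J(v)=\int\chi(\operatorname{Rk}F(v))\,d\mu$ is lower semicontinuous. By (2.2) the open sets $\{J>\sup J-1/k\}$ are dense. Baire's theorem gives a maximizer of $J$, and it is generic by (2.2). ∎

Regard $\mathbb D=\mathbb C[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$ as a subalgebra of $M_2(\mathbb C)^{\otimes m}$, with $t_j$ equal to $\begin{pmatrix}0&1\\0&0\end{pmatrix}$ in the $j$-th factor. Let $F$ be a continuous $m$-linear map from F-spaces to matrices over $U$. For a base point $v^0$ put
$$G=F(v^0_1+t_1v_1,\dots,v_m^0+t_mv_m)=\sum_{S\subset\{1,\dots,m\}}t^SF_S(v_S).$$
Here $F_S$ is $F$ with the variables outside $S$ fixed at $v^0$. The top coefficient of $G$ is $F(v)$.

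**Lemma 2.** (a) *For any base point, $\operatorname{Rk}G\le2^m\operatorname{Rk}F$.*

(b) *Suppose $v^0$ is generic and $r=\operatorname{Rk}F$ is finite a.e. Let $f,g,q$ be the left support, right support and Moore–Penrose inverse of $F(v^0)$. Put*
$$G'=\sum_{k=0}^m(-1)^kq\big((G-F(v^0))q\big)^k .$$
*Then $GG'G=G$, $G'GG'=G'=gG'f$, and $\operatorname{Rk}G'=2^mr$. In particular, if $F$ is linear,*
$$f^\perp F(v)g^\perp=0\quad\text{for all }v,\qquad \operatorname{Rk}f=\operatorname{Rk}g=\operatorname{Rk}F.\tag{2.3}$$

*Proof.* (a) Replace each $t_j$ by $\begin{pmatrix}0&1\\0&\eta\end{pmatrix}$ in the $j$-th factor. Then $G$ becomes similar to a diagonal matrix of $2^m$ values of $F$. Let $\eta\to0$.

(b) The corner $fGg$ is invertible with inverse $G'$, and has rank $2^mr$. Gaussian elimination gives $\operatorname{Rk}G=2^mr+\operatorname{Rk}(G-GG'G)$, so $G=GG'G$ by (a). If $m=1$, both $f^\perp G$ and $Gg^\perp$ are divisible by $t_1$. This gives (2.3). ∎

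Now consider continuous multilinear maps $\theta(u,x)$ into $U$, where $u\in U$ and $x\in U^m$. Call $\theta$ *Lipschitz* if $\operatorname{rk}\theta(u,x)\le K\operatorname{rk}u$ for some $K$ and all $u,x$.

**Lemma 3.** *Every continuous multilinear $\theta$ is a $|\cdot|$-limit of continuous Lipschitz multilinear maps. They can be chosen $Z$-multilinear if $\theta$ is.*

*Proof.* The function $J(u)=\int\chi(\operatorname{Rk}\theta(u,\cdot))\,d\mu$ is subadditive and bounded by $1$. By (2.1) it is $\operatorname{rk}$-continuous. Given $K>0$, Ekeland's variational principle in $(U,\operatorname{rk})$ provides $u_0$ with
$$\operatorname{rk}u_0\le1/K,\qquad J(u_0+u)\le J(u_0)+K\operatorname{rk}u\quad(u\in U).$$
Let $r=\operatorname{Rk}\theta(u_0,\cdot)$, with generic point $x^0$. Let $z$ be the central projection of the set $\{r\le1\}$. Work over $z$, and put
$$G=\theta(u_0,x^0+tx),\quad H=\theta(u,x^0+tx),\quad P=1-GG',\quad Q=1-G'G .$$
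Let $\theta'(u,x)$ be the top coefficient of $PHQ$, extended by zero on $z^\perp$. It is a sum of products of constants and specializations of $\theta$, with each variable occurring exactly once in each product. So $\theta'$ is continuous and multilinear, and is $Z$-multilinear if $\theta$ is.

Since $H-PHQ=GG'H+PHG'G$, we have $|\theta-\theta'|\le2^{m+1}|\theta(u_0,\cdot)|$. By (2.1) this tends to $0$ as $K\to\infty$.

To see that $\theta'$ is Lipschitz, fix $u$. Let $r_1\ge r$ be the generic rank of $(s,x)\mapsto\theta(u_0+su,x)$, $s\in\mathbb C$. The choice of $u_0$ gives
$$\int(\chi(r_1)-\chi(r))\,d\mu\le K\operatorname{rk}u .$$
Since $PG=GQ=0$,
$$\begin{pmatrix}G'\\ s^{-1}P\end{pmatrix}(G+sH)\begin{pmatrix}G'&Q\end{pmatrix}\longrightarrow\begin{pmatrix}G'&0\\PHG'&PHQ\end{pmatrix}\qquad(s\to0).$$
Lemma 2 and semicontinuity give $\operatorname{Rk}(PHQ)\le2^m(r_1-r)$. Where $r\le1$ we have $1\wedge(r_1-r)\le6(\chi(r_1)-\chi(r))$. Hence $\operatorname{rk}\theta'(u,x)\le6\cdot2^mK\operatorname{rk}u$. ∎

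## 3. The centre, and types I and III

**Lemma 4.** *Let $\theta(u,x)$ be continuous and multilinear. For a finite central partition $\mathcal P$ of $1$ put $\theta_{\mathcal P}(u,x)=\sum_{p\in\mathcal P}p\,\theta(pu,x)$. Under refinement, this net converges in $|\cdot|$.*

*Proof.* Lemma 1 gives $|\theta_{\mathcal P}|\le|\theta|$. By Lemma 3 we may therefore assume that $\theta$ is Lipschitz, with constant $K$.

For a central projection $p$ put $s(p)=1\wedge\operatorname{Rk}\theta(p\,\cdot,\cdot)$. This is subadditive in $p$, and $\int s(p)\,d\mu\le K\mu(p)$ by Lemma 1. The sums $\sum s(p_i)$ over finite central partitions of $p$ therefore increase to a function $\nu(p)\in L^1(\mu)$, additive in $p$.

Put $\Delta(\mathcal P)=\sum_{p\in\mathcal P}\int_p\nu(p)\,d\mu\ge0$. Suppose $\mathcal P$ refines $\mathcal Q$, and let $\hat p\in\mathcal Q$ contain $p\in\mathcal P$. Then
$$|\theta_{\mathcal Q}-\theta_{\mathcal P}|\le\sum_{p\in\mathcal P}\int_p\nu(\hat p-p)\,d\mu=\Delta(\mathcal Q)-\Delta(\mathcal P).$$
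The decreasing net $\Delta$ converges, so $(\theta_{\mathcal P})$ is Cauchy. ∎

**Lemma 5.** *Every continuous $n$-cocycle is continuously cohomologous to a $Z$-multilinear one.*

*Proof.* We use the Johnson–Kadison–Ringrose normalization (see [SS]), with Lemma 4 in place of an invariant mean.

Suppose $\varphi$ vanishes whenever one of its first $j-1$ arguments is in $Z$. The cocycle identity with a central argument in positions $1,\dots,j-1$ shows successively that $\varphi$ is $Z$-linear in those variables. If $j\le n$, define a continuous cochain by
$$\psi(x_1,\dots,x_{n-1})=\lim_{\mathcal P}\sum_{p\in\mathcal P}p\,\varphi(x_1,\dots,x_{j-1},p,x_j,\dots,x_{n-1}).$$
It inherits both properties in its first $j-1$ variables. So $\partial\psi$ vanishes when one of those arguments is in $Z$.

Let $z$ be a central projection and $y=(x_1,\dots,x_{j-1},z,x_{j+1},\dots,x_n)$. Expand
$$\sum_{p\in\mathcal P}p\,\partial\varphi(x_1,\dots,x_{j-1},p,z,x_{j+1},\dots,x_n)=0$$
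and pass to the limit. The first $j-1$ terms vanish. The next is $(-1)^{j-1}\varphi(y)$, and the remaining terms sum to $-\partial\psi(y)$.

Thus $\varphi+(-1)^j\partial\psi$ vanishes when its $j$-th argument is a central projection, and by continuity when it is in $Z$. Induct on $j$. ∎

A $Z$-multilinear cocycle splits along the type decomposition, so we can treat each type separately.

### Types I and III

Let $\varphi$ be a continuous $Z$-multilinear cocycle. The functions $\omega\mapsto\|\varphi(x)_\omega\|$, with all $x_i$ in the unit ball of $M$, are upward directed and bounded in probability. Their essential supremum is therefore finite a.e. After a countable central decomposition we may assume that $\varphi$ restricts to a bounded cocycle $M^n\to M$.

By (Q1) this restriction has a bounded primitive $\psi$. Each map $\sum_{p\in\mathcal P}p\,\psi(px_1,\dots,px_{n-1})$ is also a primitive, of norm at most $\|\psi\|$. A point-ultraweak cluster point $\psi'$ is a $Z$-multilinear primitive. It satisfies $\|\psi'(x)_\omega\|\le\|\psi\|\prod_i\|(x_i)_\omega\|$ a.e., so it extends continuously to $U$. By density $\partial\psi'=\varphi$ on $U$.

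### Reduction of type II$_1$ to factors

Assume Theorem A for II$_1$ factors. Let $M$ be of type II$_1$ and $\varphi$ a continuous $Z$-multilinear cocycle. Choose a countable $\mathbb Q(i)$-$*$-subalgebra $\mathcal A\subset M$ whose fibres are a.e. strongly dense in $M_\omega$. They are then dense in $S(M_\omega)$. Put
$$\varepsilon_k(\omega)=\sup\{[\varphi(a)](\omega):a\in\mathcal A^n,\ [a_i](\omega)\le1/k\text{ for all }i\}.$$
Patching tuples along central partitions and using continuity of $\varphi$ gives $\int\varepsilon_k\,d\mu\to0$. Hence $\varepsilon_k\downarrow0$ a.e. For almost every $\omega$, the map $a\mapsto\varphi(a)_\omega$ therefore induces a continuous cocycle $\varphi_\omega$ on $S(M_\omega)$. By assumption it has a continuous primitive.

To select primitives measurably, consider the Polish space of maps $\gamma:\mathcal A^{n-1}\times\mathbb N\to\mathcal A$, with $\mathcal A$ discrete. Impose these conditions on a pair $(\omega,\gamma)$:

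* each sequence $(\gamma(a,k)_\omega)_k$ is Cauchy in measure;
* the limit is $\mathbb Q(i)$-multilinear in $a$, and continuous at $0$ for $[\,\cdot\,](\omega)$;
* its coboundary equals $\varphi(\cdot)_\omega$ on $\mathcal A^n$.

These are Borel conditions, and almost every $\omega$ admits such a $\gamma$. The Jankov–von Neumann selection theorem gives a measurable choice, and hence continuous primitives $\psi_\omega$ of $\varphi_\omega$.

Put $\psi(x)_\omega=\psi_\omega(x_\omega)$. Every element of $U$ is a fibrewise limit of central patchings of elements of $\mathcal A$. So $\psi(x)$ is measurable and $\partial\psi=\varphi$. Every convergent sequence in $U$ has a subsequence converging in almost every fibre, so $\psi$ is continuous.

**From now until §7, $M$ is either a II$_1$ factor or an algebra of type II$_\infty$.**

## 4. A noncommutative Nikishin theorem

In the commutative case the next result is the Nikishin–Maurey factorization [Ma]. For noncommutative Maurey factorization of maps into $L^p$, $0<p<1$, see [PR]. Write $L^2=L^2(M,\tau)$.

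**Proposition 6.** *Let $H$ be a separable Hilbert space and $T:H\to U$ continuous and linear. Suppose*
$$\tau(1\wedge|Th|^2)\le C(1+\|h\|^2)\qquad(h\in H),\tag{4.1}$$
*which is automatic if $\tau$ is finite. Then there are $a,b\in M$, with $a\ge0$, both invertible in $S(M,\tau)$, such that $h\mapsto aT(h)b$ is bounded from $H$ to $L^2$.*

*Proof.* **Step 1: a common denominator.** Let $(h_i)$ be an orthonormal basis. By (4.1), each $Th_i$ is $\tau$-measurable. Intersecting spectral projections gives projections $q_j\uparrow1$ with $\tau(q_j^\perp)\le2^{-j}$ and all $(Th_i)q_j$ bounded.

Choose $0<\epsilon_j\le1$ with $\epsilon_j\|(Th_i)q_j\|\le2^{-j}$ for $i\le j$. Put $c=\sum_j\epsilon_j(q_j-q_{j-1})$, where $q_0=0$. Then $c$ is invertible in $S(M,\tau)$ and all $(Th_i)c$ are bounded. Replacing $T$ by $T(\cdot)c$, we may assume that $T$ maps each $H_k=\operatorname{span}(h_1,\dots,h_k)$ into $M\cap L^2$.

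**Step 2: maximizing a determinant.** On $H_k$ consider
$$\tau\log(1+|Th|^2)-2C\|h\|^2 .$$
The first term is $o(\|h\|^2)$ at infinity, so there is a maximizer $\xi_k$. Put
$$y_k=T\xi_k,\qquad a_k=(1+y_ky_k^*)^{-1},\qquad b_k=(1+y_k^*y_k)^{-1}.$$
The radial derivative vanishes, so
$$2C\|\xi_k\|^2=\tau(1-b_k)\le C(1+\|\xi_k\|^2).$$
Thus $\|\xi_k\|\le1$, the sequence $(y_k)$ is bounded in $U$, and $\tau(1-a_k)=\tau(1-b_k)\le2C$.

For $y,v\in M\cap L^2$, differentiation gives
$$\frac{\partial^2}{\partial\zeta\,\partial\bar\zeta}\Big|_{\zeta=0}\tau\log(1+|y+\zeta v|^2)=\tau\big((1+yy^*)^{-1}v(1+y^*y)^{-1}v^*\big).$$
The Laplacian is nonpositive at a maximum. Therefore
$$\tau(a_kT(h)b_kT(h)^*)\le2C\|h\|^2\qquad(h\in H_k).$$

**Step 3: an ultralimit.** Fix a free ultrafilter $\mathcal U$. If $M$ is finite, put $\tilde M=M^{\mathcal U}$ and $e_j=1$. Otherwise put $\tilde M=M_0^{\mathcal U}\bar\otimes B(\ell^2)$, and let $e_j$ be the projection onto the first $j$ coordinates of $\ell^2$. Let $E:\tilde M\to M$ be the normal trace-preserving expectation.

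Taking ultralimits in each corner $e_j\,\cdot\,e_j$ defines a unital positive map $\ell^\infty(M)\to\tilde M$. Let $A,B$ be the images of $(a_k),(b_k)$. Then $\tau(1-A)$ and $\tau(1-B)$ are at most $2C$. Approximating $Th$ in $L^2$ by its corners gives
$$\tau(AT(h)BT(h)^*)\le2C\|h\|^2\qquad\Big(h\in\bigcup H_k\Big).\tag{4.2}$$

Let $C_\lambda$ be the image of $(1_{[0,\lambda]}(a_k))_k$. Since $(y_k)$ is bounded in $U$, we have $\tau(e_jC_\lambda e_j)\to0$ as $\lambda\to0$, for each $j$. So $C_\lambda\to0$ strongly. As $A\ge\lambda(1-C_\lambda)$, the operator $A$ is injective. Together with $\tau(1-A)<\infty$, this gives $\tau(1_{[0,\lambda]}(A))\to0$. The same holds for $B$.

**Step 4: descent to $M$.** We construct $a\in M_+$, invertible in $S(M,\tau)$, and $A'\in\tilde M$ with
$$0\le A'\le1,\qquad E(A')=\tfrac34,\qquad aA'a\le A.\tag{4.3}$$
For $0<\delta\le1$ define
$$\Psi_\delta(s)=\tfrac43E\big((s^{-1}+(A+\delta)^{-1})^{-1}\big).$$
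This map is strongly continuous on the order interval $[\delta/3,1]$ of $M$, preserves that interval, and increases with $s$ and $\delta$. So the iterates $\Psi_\delta^k(1)$ decrease to a fixed point $s_\delta$. As $\delta\downarrow0$, the $s_\delta$ decrease to some $s\ge0$.

Put $Y=(A+\delta)^{-1/2}s_\delta^{1/2}$ and $A'_\delta=(1+Y^*Y)^{-1}$. The fixed point equation says $E(A'_\delta)=3/4$. Also $s_\delta^{1/2}A'_\delta s_\delta^{1/2}\le A+\delta$. Hence $a=s^{1/2}$ and an ultraweak cluster point $A'$ of $(A'_\delta)$ satisfy (4.3).

It remains to prove invertibility. Given $\varepsilon>0$, choose $\lambda>0$ so that $P=1_{[\lambda,1]}(A)$ has $\tau(P^\perp)\le\varepsilon$. Let $q\in M$ be a projection of finite trace. The contraction $W=(1+YY^*)^{-1/2}Yq$ satisfies
$$\|W\|_2^2=\tau(q(1-A'_\delta))=\tau(q)/4 .$$
Writing $Yq=PYq+P^\perp Yq$ gives $W=W_1+W_2$. Here $\|W_1\|_2^2\le\lambda^{-1}\tau(qs_\delta)$, and the left support $l$ of $W_2$ has trace at most $\varepsilon$. Since $\|lW\|_2^2\le\varepsilon$ and $l^\perp W=l^\perp W_1$, letting $\delta\to0$ gives
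$$\tau(q)/4\le\varepsilon+\lambda^{-1}\tau(qs).$$
It follows that $\tau(1_{[0,\lambda/8]}(s))\le8\varepsilon$. Thus $s$ is invertible in $S(M,\tau)$.

**Step 5: conclusion.** Construct $b,B'$ from $B$ in the same way. For $h\in\bigcup H_k$ put $v=aT(h)b\in L^2$. By (4.2), (4.3) and $\tau((1-A')v(1-B')v^*)\ge0$,
$$2C\|h\|^2\ge\tau(A'vB'v^*)\ge\tau(A'vv^*)+\tau(B'v^*v)-\|v\|_2^2=\tfrac12\|v\|_2^2 .$$
Density and continuity finish the proof. ∎

For $K\ge1$ let $\mathcal L_K$ be the set of continuous $Z$-linear maps $T:U\to U$ with $\operatorname{Rk}Tu\le K\operatorname{Rk}u$ for all $u$. The union $\mathcal L=\bigcup_K\mathcal L_K$ is a vector space.

If $\theta$ is $Z$-multilinear and Lipschitz with constant $K\ge1$, then $\theta(\cdot,x)\in\mathcal L_K$. Indeed, central localization gives $1\wedge\operatorname{Rk}\theta(u,x)\le K\operatorname{Rk}u$. On any central set where $\operatorname{Rk}u$ is bounded, split $u$ into finitely many pieces of rank less than $1/K$.

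We write $aTb$ for $u\mapsto aT(u)b$. We call a map *bounded* if it restricts to a bounded operator on $L^2$, and write $\|\cdot\|$ for that operator norm.

**Lemma 7.** (a) *For $T\in\mathcal L$ there are $a,b\in M$, invertible in $U$, such that $aTb$ is bounded. One can take $a\ge0$ with $a^{-1}\in S(M,\tau)$.*

(b) *If $T_k\in\mathcal L_K$ tend to $0$ uniformly on bounded subsets of $U$, then for one such pair $a,b$ we have $\|aT_kb\|\to0$ along a subsequence.*

*Proof.* For (b), pass to a subsequence with $\|kT_ku\|_0\le2^{-k}$ on the unit balls of $M$ and $L^2$. Then $\hat T(h)=\sum_k kT_kh_k$ is continuous on $\ell^\infty(M)$ and on $H=\ell^2(L^2)$. For (a), use the one-term sum $\hat T(h)=Th_1$. In the finite case, apply Proposition 6 to $\hat T$.

In type II$_\infty$, consider the functions
$$\omega\mapsto\inf\{\lambda:\operatorname{Rk}1_{(\lambda,\infty)}(|\hat Th|)(\omega)\le1\},\qquad \|h\|_{\ell^\infty(M)}\le1 .$$
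They are upward directed and bounded in probability, so their essential supremum $\kappa$ is finite a.e. Put $c=(1+\kappa)^{-1}\in Z$.

For $h\in H$, split each $h_k$ at the level $\lambda$ of its modulus. The definition of $\kappa$ controls the lower part, and the rank bound controls the upper part. This gives
$$\tau\big(1_{(\lambda,\infty)}(|c\hat Th|)\big)\le1+K\sum_k\tau\big(1_{(\lambda,\infty)}(|h_k|)\big).$$
Integrating against $2\lambda\,d\lambda$ on $(0,1)$ yields (4.1) for $c\hat T$. Apply Proposition 6 and absorb $c$ into $b$. ∎

We will often use *common denominators*. For $x_1,\dots,x_k\in U$, the element $c=(1+\sum x_i^*x_i)^{-1}\in M$ is invertible in $U$, and all $x_ic$ lie in $M$. There is a symmetric statement on the left.

## 5. Local operators and type II$_\infty$

Put $\operatorname{Rk}_\tau x=\int\operatorname{Rk}x\,d\mu$.

**Lemma 8.** *Let $N$ be $M$, or a II$_1$ subfactor if $M$ is a II$_1$ factor. Let $S$ be a linear map from $\{y\in N:\operatorname{Rk}_\tau y<\infty\}$ to columns in $U^d$. Assume $S$ is continuous from the operator norm on $eN$ whenever $\tau(e)<\infty$. Suppose that every column $(S(x_iy))_i$, with $x_i\in N$, has $\operatorname{Rk}_\tau\le K\operatorname{Rk}_\tau y$. Then*
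$$\operatorname{Rk}_\tau\big(S(X_{ij})\big)_{ij}\le K\operatorname{Rk}_\tau X$$
*for every matrix $X$ over $N$ with $\operatorname{Rk}_\tau X<\infty$.*

*Proof.* We may take $X$ to be $k\times k$. For $p\ge k$, split its support into $p$ equivalent pieces. This gives a projection $e\in N$ with $p\,\tau(e)=\operatorname{Rk}_\tau X$, and elements $\xi_{li}\in Ne$, $\eta_{lj}\in eN$ with $X_{ij}=\sum_{l=1}^p\xi_{li}\eta_{lj}$.

Apply (2.3) to the column-valued map $F(\eta)=(S(\xi_{li}\eta))_{l,i}$ on $eN$, with generic point $\eta_0$. We get $\tau(g)\le K\tau(e)$ and
$$S(\xi_{li}\eta)g^\perp=S(\xi_{li}\eta_0)\,g\,\beta(\eta),\qquad\beta(\eta)=qF(\eta)g^\perp\in U.$$
So $(S(X_{ij})g^\perp)_{ij}$ is a sum of $p$ matrices that factor through $g$. Hence $\operatorname{Rk}_\tau(S(X_{ij}))_{ij}\le(p+k)K\tau(e)$. Let $p\to\infty$. ∎

Call $S\in B(L^2)$ *$K$-local* if, for every projection $e$ of finite trace, there is a projection $g$ with $\tau(g)\le K\tau(e)$ and $S(L^2e)\subset L^2g$. The operators that are $K$-local for some $K$ form a bimodule over the right multiplications.

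**Lemma 9.** *There is a linear map $\sigma$ from local operators to $M$ such that $\sigma(\mathrm{id})=1$ and $\sigma(R_bSR_y)=y\,\sigma(S)\,b$ for $b,y\in M$. If $S$ is $K$-local, then $\|\sigma(S)\|\le K^{1/2}\|S\|$.*

*Proof.* Let $S$ be $K$-local. Its matrix amplifications $S_k$ have norm $\|S\|$ on $L^2$. For a partial isometry $v\in M_k(M)$ with support of finite trace, Lemma 8 gives
$$\|S_kv\|_1\le(\operatorname{Rk}_\tau S_kv)^{1/2}\|S_kv\|_2\le K^{1/2}\|S\|\,\|v\|_1 .$$
The formula $v|X|=\int_0^\infty v1_{(\lambda,\infty)}(|X|)\,d\lambda$ extends this estimate to all bounded $X=v|X|$ with support of finite trace.

Thus $S$ extends to $L^1$. Its adjoint $S^\dagger:M\to M$, for the pairing $\tau(y^*x)$, has completely bounded norm at most $K^{1/2}\|S\|$. Define $\sigma(S)$ by $\Pi(S^\dagger)=R_{\sigma(S)^*}$. All the assertions follow from (Q3). ∎

For a multilinear $\theta(u,x_1,\dots,x_m)$ define
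$$\begin{aligned}D\theta(u,x_1,\dots,x_{m+1})={}&\theta(ux_1,x_2,\dots,x_{m+1})+\sum_{i=1}^m(-1)^i\theta(u,\dots,x_ix_{i+1},\dots)\\&+(-1)^{m+1}\theta(u,x_1,\dots,x_m)x_{m+1}.\end{aligned}$$
Then $|D\theta|\le(m+2)|\theta|$, and $D$ preserves the Lipschitz property. For an $n$-cocycle $\varphi$, the cocycle identity reads
$$D\varphi(u,x_1,\dots,x_n)=u\,\varphi(x_1,\dots,x_n).\tag{5.1}$$

### Proof of Theorem A in type II$_\infty$

Write $L_w$ for left multiplication by $w$. Choose isometries $v_k\in M$ with orthogonal ranges. For $X\in B(L^2)$ let $\Phi(X)$ be the weak limit of $L_{v_k}^*XL_{v_k}$ along $\mathcal U$. The map $\Phi$ is a bimodule map over right multiplications. For a finite projection $f$ we have $fv_k\to0$ strongly, so $\Phi(L_fX)=0$.

If $T\in\mathcal L_K$ is bounded, then $\Phi(T)$ is $K$-local. Indeed, (2.3) applied to $x\mapsto T(xe)$ gives $f,g$ of trace at most $K\tau(e)$ with $L_{f^\perp}R_{g^\perp}TR_e=0$. Hence $R_{g^\perp}\Phi(T)R_e=0$.

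Now let $T\in\mathcal L$. Taking a spectral projection of $a$ in Lemma 7, we get a projection $p$ with $p^\perp$ finite, and $b\in M$ invertible in $U$, such that $pTb$ is bounded. Put
$$\Lambda(T)=\sigma(\Phi(pTb))\,b^{-1}\in U.$$
This is independent of $p$, by comparison with $p\wedge p'$. It is independent of $b$ by common denominators. The same arguments show that $\Lambda$ is linear and that
$$\Lambda(\mathrm{id})=1,\qquad\Lambda(T(\cdot\,y)c)=y\Lambda(T)c\qquad(y\in M,\ c\in U).\tag{5.2}$$

On the central set where $\operatorname{Rk}T<\infty$, (2.3) gives $f^\perp Tg^\perp=0$ with $f$ finite. There $\Lambda(T)g^\perp=0$. Therefore
$$\operatorname{rk}\Lambda(T)\le|T|.\tag{5.3}$$
Since $M$ is $\operatorname{rk}$-dense in $U$, (5.2) extends to all $y\in U$.

Let $\varphi$ be a continuous $Z$-multilinear $n$-cocycle. Choose $Z$-multilinear Lipschitz $\theta_j$ with $|\theta_j-\varphi|\to0$, and put $\psi_j(x)=\Lambda(\theta_j(\cdot,x))$.

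Each $\psi_j$ is continuous. Indeed, if $x^k\to x$, then $T_k=\theta_j(\cdot,x^k)-\theta_j(\cdot,x)$ satisfies the hypothesis of Lemma 7(b). Lemma 9 then gives $\Lambda(T_k)\to0$ along a subsequence of any subsequence.

By (5.3), $(\psi_j)$ converges in $|\cdot|$ to a continuous cochain $\psi$. By (5.1) and (5.2),
$$\partial\psi_j(x)-\varphi(x)=\Lambda\big(D(\theta_j-\varphi)(\cdot,x)\big).$$
The right side tends to $0$ by (5.3). Thus $\partial\psi=\varphi$. ∎

## 6. Factors of type II$_1$

Now $M$ is a II$_1$ factor, and $\operatorname{rk}=\operatorname{Rk}$ on $U$.

Identify $\sum a_i\otimes b_i$ in the algebraic tensor product $U\otimes U$ with the map $u\mapsto\sum a_iub_i$. This identification is injective: common denominators reduce the claim to the Murray–von Neumann lemma that $M\otimes M'\to B(L^2)$ is injective. Similarly $U\otimes U$ embeds in $S(M\bar\otimes M)$. We give it the measure topology of that algebra.

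For a finite-dimensional space $V$ of columns over $U$, compactness of its unit sphere and semicontinuity give
$$c(V):=\inf\{\operatorname{Rk}v:0\ne v\in V\}>0.\tag{6.1}$$

### 6.1. The elementary part of a Lipschitz map

Take $R\subset M$ as in (Q2), generated by an increasing sequence of matrix algebras. For $X\in B(L^2)$ let $\Phi(X)$ be the weak ultralimit of the averages of $L_u^*XL_u$ over their unitary groups.

The map $\Phi$ is unital, completely positive, and a bimodule map over right multiplications. Its values commute with left multiplication by $R$. Since $R'\cap M=\mathbb C$, we have $\Phi(L_w)=\tau(w)$ for $w\in M$. The Cauchy–Schwarz inequality therefore gives
$$\|\Phi(L_wX)\|\le\|w\|_2\|X\|.\tag{6.2}$$

**Lemma 10.** *Let $T\in\mathcal L_K$ be bounded. The operators $S_w=\Phi(L_wT)$, $w\in M$, are $K$-local and span a space of dimension at most $K$.*

*Proof.* For each projection $e$, (2.3) applied to $x\mapsto T(xe)$ gives $f,g$ of trace at most $K\tau(e)$ with
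$$R_{g^\perp}S_{wf^\perp}R_e=0\qquad(w\in M).\tag{6.3}$$

**Step 1: for $x\in M$, the space $V_x=\{S_wx:w\in M\}$ has dimension at most $K$.**

Let $c_i=S_{w_i}x$, $1\le i\le d$, be linearly independent, and let $c$ be their column. Split a projection $e\in R$ into $k$ projections $e_j\in R$ of equal trace. Take $f_j,g_j$ from (6.3) for the right support of $e_jx$. Their traces are at most $K\tau(e)/k$, and
$$e_jc_ig_j^\perp=S_{w_i}(e_jx)g_j^\perp=S_{w_if_j}(e_jx)g_j^\perp .$$
By (6.2) this has $L^2$-norm at most $C/k$, with $C$ independent of $j$ and $k$.

Put $g=\bigvee_j g_j$. Then $\tau(g)\le K\tau(e)$, and orthogonality of the $e_j$ gives $\|ec_ig^\perp\|_2^2\le C^2/k$. Letting $k\to\infty$ yields $\operatorname{Rk}(ec)\le K\tau(e)$.

Lemma 8 therefore applies to $y\mapsto yc$ on $R$. Applied to a row $(y_1,\dots,y_k)$, it shows that $(y_1c,\dots,y_kc)$ has rank at most $K$. So the join $P\in M_d(M)$ of the left supports of all columns $yc$, $y\in R$, has trace at most $K$.

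The projection $P$ commutes with the diagonal copy of $R$, so $P\in M_d(\mathbb C)$. Since $(1-P)c=0$ and the $c_i$ are independent, $P=1$. Thus $d\le K$.

**Step 2: the dimension bound.**

Choose $x_0\in M$ with $\dim V_{x_0}$ maximal, and a basis $S_{w_i}x_0$ of $V_{x_0}$. Suppose $S_wx_0=0$. For $x\in M$ and $s\ne0$, the vectors $S_{w_i}(x_0+sx)$ together with $S_wx$ lie in $V_{x_0+sx}$, so they are dependent. Letting $s\to0$ gives $S_wx\in V_{x_0}$.

The range of $S_w$ is therefore a finite-dimensional left $R$-module, hence zero. So $S_w\mapsto S_wx_0$ is injective, which proves the dimension bound.

**Step 3: locality.**

By Step 2 and (6.2), $S_w=\sum_i\tau(wa_i)S^{(i)}$, where the $S^{(i)}$ form a basis of the span and the $a_i\in L^2$ are linearly independent.

If $\tau(e)$ is small, (6.1) shows that the $f^\perp a_i$ are still independent. Then (6.3) gives $R_{g^\perp}S^{(i)}R_e=0$ for every $i$. For general $e$, split it into small projections and take the join of the corresponding $g$'s. ∎

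**Proposition 11.** *There is a linear map $T\mapsto T^\flat$ from $\mathcal L$ to $U\otimes U$ with these properties.*

1. *$\mathrm{id}^\flat=1\otimes1$, and $(aT(\cdot\,y)b)^\flat=aT^\flat(\cdot\,y)b$ for $a,b,y\in U$.*
2. *If $T\in\mathcal L_K$, then $T^\flat$ has tensor rank at most $K$.*
3. *$|T^\flat|\le2|T|$.*
4. *If $\theta$ is continuous, multilinear and Lipschitz, then $\theta^\flat(x):=\theta(\cdot,x)^\flat$ is continuous in $x$.*

*Proof.* For bounded $T\in\mathcal L_K$ put $T^\flat=\sum_i a_i\otimes\sigma(S^{(i)})$. This tensor is characterized by
$$(\tau(w\,\cdot)\otimes\mathrm{id})(T^\flat)=\sigma(\Phi(L_wT))\qquad(w\in M).$$
So it is linear in $T$, satisfies (2), and satisfies (1) for $a,b,y\in M$.

The displayed map of $w$ has rank at most $K$. By (6.2) and Lemma 9 its norm on $L^2$ is at most $K^{1/2}\|T\|$. Taking its Hilbert–Schmidt norm gives
$$\|T^\flat\|_{L^2(M\bar\otimes M)}\le K\|T\|.\tag{6.4}$$

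For general $T$ put $T^\flat=a^{-1}(aTb)^\flat b^{-1}$, where $a,b\in M$ are invertible in $U$ and $aTb$ is bounded. Common denominators show that this is well defined and linear. They also give (1) for $a,b\in U$ and $y\in M$. Property (2) persists.

Applying (1) to $f^\perp Tg^\perp=0$ from (2.3) gives (3). Rank approximation, using (2) and (3), extends (1) to $y\in U$. Finally, (4) follows from Lemma 7(b) and (6.4), by the subsequence argument used in §5. ∎

### 6.2. Separating the variables

Let $\mathcal E_m$ be the linear span of the maps
$$U^m\ni x\longmapsto\alpha(x_S)\otimes\beta(x_{S^c}),\qquad S\subset\{1,\dots,m\},$$
where $\alpha,\beta$ are continuous multilinear maps into $U$. A map of no variables is a constant.

By (2.1) and (6.1) we have:

**(6.5)** Fix a finite-dimensional space $V\subset U$ and finitely many continuous multilinear maps $\alpha_i(x_{S_i})$ with $S_i\neq\emptyset$. If all $x_j$ have sufficiently small rank, then $\operatorname{span}\{\alpha_i(x_{S_i})\}\cap V=0$.

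Elements of small rank span $U$. So a multilinear identity that holds for all such $x$ holds everywhere.

**Proposition 12.** *A continuous multilinear map $\Theta:U^m\to U\otimes U$ whose values have bounded tensor rank belongs to $\mathcal E_m$.*

*Proof.* We use induction on $m$; the case $m=0$ is trivial. Let $\Theta(x^0)=\sum_{i=1}^ra_i\otimes b_i$ have maximal tensor rank $r$. Put $V=\operatorname{span}\{a_i\}$ and $W=\operatorname{span}\{b_i\}$.

**Step 1: reduction to values in $V\otimes U+U\otimes W$.**

Write $G=\Theta(x^0+tx)=\sum_St^S\Theta_S(x_S)$. Let $\lambda=(\lambda_i)$ and $\rho=(\rho_i)$ be any algebraic linear functionals on $U$ dual to $(a_i)$ and $(b_i)$.

For fixed $x$, the tensors $\Theta_S(x_S)$ can be regarded as finite complex matrices. The proof of Lemma 2, with ordinary matrix rank, gives
$$G=(\mathrm{id}\otimes\rho)(G)\cdot\big((\lambda\otimes\rho)(G)\big)^{-1}\cdot(\lambda\otimes\mathrm{id})(G).\tag{6.6}$$
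The first factor is a row with entries in the left tensor leg, and constant term $(a_i)$. The last is a column with entries in the right leg, and constant term $(b_i)$. The middle factor lies in $M_r(\mathbb D)$ and has constant term $1$.

By induction, $\Theta_S\in\mathcal E_{|S|}$ for every proper nonempty $S$. Fix expressions for these maps as finite sums. Let $V_1\supset V$ and $W_1\supset W$ be finite-dimensional spaces containing all their constant left and right factors, respectively. Fix $\lambda$ on $V_1$ and $\rho$ on $W_1$, independently of $x$.

Suppose all $x_j$ have small rank. By (6.5), extend $\lambda$ and $\rho$ to $U$ so that they kill the values at $x$ of all nonconstant left and right factors, respectively. For proper nonempty $S$ we then have
$$(\lambda\otimes\rho)\Theta_S(x_S)=0,\qquad(\mathrm{id}\otimes\rho_i)\Theta_S(x_S)=\alpha_{S,i}(x_S),\qquad(\lambda_i\otimes\mathrm{id})\Theta_S(x_S)=\beta_{S,i}(x_S).$$
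Here $\alpha_{S,i}$ comes from the terms with constant right factor, and $\beta_{S,i}$ from those with constant left factor. They are continuous multilinear maps that do not depend on the chosen extensions.

Take the top coefficient of (6.6) modulo $V\otimes U+U\otimes W$. The constant terms of the outer factors drop out, leaving
$$\Theta(x)\equiv\sum_{\emptyset\ne S\subsetneq\{1,\dots,m\}}\ \sum_{i=1}^r\alpha_{S,i}(x_S)\otimes\beta_{S^c,i}(x_{S^c}).$$
By multilinearity this holds for all $x$. Subtracting the right side, we may assume that $\Theta$ has values in $V\otimes U+U\otimes W$.

**Step 2: continuous coefficients.**

Let $X=U^{2r}$, regarded as columns, and define
$$j:X\to U\otimes U,\qquad j(s,s')=\sum a_i\otimes s_i+\sum s_i'\otimes b_i .$$
The map $j$ is continuous and has a finite-dimensional kernel $N$. So $\Theta$ induces a multilinear map $h:U^m\to X/N$ with closed graph in each variable. Thus $h$ is separately continuous, and hence continuous, since these are F-spaces. It suffices to lift $h$ to a continuous multilinear map into $X$.

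Fix $\varepsilon>0$ with $3\varepsilon<c(N)$. Let $e$ be a projection of sufficiently small trace, and let $x_1\in Ue$, with the other $x_j$ arbitrary. As in (2.1), every multiple of $h(x)$ has a representative that is the sum of a contraction and an element of rank at most $\varepsilon$.

So if $y$ represents $h(x)$, there are $n_k\in N$ such that $y+n_k$ is within operator norm $1/k$ of an element of rank at most $\varepsilon$. The sequence $(n_k)$ is bounded in $N$. Otherwise, normalizing and passing to a limit would give a nonzero element of $N$ of rank at most $\varepsilon$. A convergent subsequence therefore gives a representative $\tilde h_e(x)$ of $h(x)$ with rank at most $\varepsilon$.

Since $3\varepsilon<c(N)$, this representative is unique and is multilinear on $Ue\times U^{m-1}$. Semicontinuity of rank and uniqueness show that $\tilde h_e$ has closed graph in each variable. Hence it is continuous.

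For a finite partition $1=\sum_l e_l$ into small projections, $\sum_l\tilde h_{e_l}(x_1e_l,x_2,\dots,x_m)$ is the required lift. ∎

### 6.3. Construction of the primitive

For $\Theta\in\mathcal E_m$, let $\Theta^{\mathrm c}$ be the sum of the terms with $S=\emptyset$, that is, with constant left factor.

This does not depend on the chosen expression. Indeed, if an expression sums to zero, (6.5) shows that its $S=\emptyset$ part vanishes whenever all $x_j$ have small rank. It therefore vanishes everywhere.

For any linear functional $\ell$ on $U$, with no continuity assumed, put
$$\Lambda_\ell\Theta=(\ell\otimes\mathrm{id})\Theta^{\mathrm c}.$$
This is a continuous $m$-cochain, because $\ell$ is applied only to finitely many constants.

View $\Theta$ also as a map of $(u,x)$. The operator $D$ sends $au\beta(x)$ to $au\,\partial\beta(x)$. It sends terms with $S\ne\emptyset$ to sums of such terms. Hence
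$$D\mathcal E_m\subset\mathcal E_{m+1},\qquad\Lambda_\ell D=\partial\Lambda_\ell.\tag{6.7}$$

**Lemma 13.** *For $\Theta\in\mathcal E_m$, viewed as a map of $(u,x)$, there is a projection $f$ with $\tau(f)=|\Theta|$ such that*
$$|\Lambda_\ell\Theta|\le2^m|\Theta|\qquad\text{whenever }\ell(fU)=0 .$$

*Proof.* Apply Lemma 2(b) in the $m+1$ variables $x_0=u,x_1,\dots,x_m$. The top coefficient of $G=GG'G$ gives
$$\Theta=\sum_{S\subset\{0,\dots,m\}}\Theta_S(x_S)\,g\,B_S(x_{S^c}),\qquad\tau(f)=\tau(g)=|\Theta| .$$
Here $B_S$ is a sum of products of constants and specializations of $\Theta$, with each variable in $S^c$ occurring once in each product. So every summand belongs to $\mathcal E_m$. There are three cases.

* If $S=\emptyset$, the left factors of the summand lie in $fU$, so $\Lambda_\ell$ kills it.
* If $S\ne\emptyset$ and $0\notin S$, all its left factors are nonconstant, so $\Lambda_\ell$ kills it.
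* If $0\in S$, its image is $(\Lambda_\ell\Theta_S)\,g\,B_S$, whose values have rank at most $\tau(g)$.

The last case occurs $2^m$ times. ∎

**Proof of Theorem A for II$_1$ factors.** Let $\varphi$ be a continuous $n$-cocycle. By Lemma 3 choose Lipschitz $\theta_j$ with $|\theta_j-\varphi|\le2^{-j}$. Propositions 11 and 12 give $\Theta_j=\theta_j^\flat\in\mathcal E_{n-1}$. By (5.1) and Proposition 11(1),
$$E_j:=D\Theta_j-1\otimes\varphi=\big(D(\theta_j-\varphi)\big)^\flat\in\mathcal E_n .$$
Proposition 11(3) gives
$$|\Theta_{j+1}-\Theta_j|\le4\cdot2^{-j},\qquad|E_j|\le2(n+1)2^{-j}.$$

Apply Lemma 13 to all the maps $\Theta_{j+1}-\Theta_j$ and $E_j$. The traces of the resulting projections are summable. After discarding finitely many $j$, their join $e$ has $\tau(e)<1$. Then $1\notin eU$, so there is a linear functional $\ell$ with $\ell(eU)=0$ and $\ell(1)=1$.

Put $\psi_j=\Lambda_\ell\Theta_j$. Lemma 13 gives $|\psi_{j+1}-\psi_j|=O(2^{-j})$, so $(\psi_j)$ converges to a continuous cochain $\psi$. By (6.7), $\partial\psi_j-\varphi=\Lambda_\ell E_j$, and Lemma 13 gives $|\Lambda_\ell E_j|=O(2^{-j})$. Therefore $\partial\psi=\varphi$.

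Together with §§3 and 5, this proves Theorem A. ∎

## 7. Proof of Theorem B

Put $F=S(Z)$. We have $U=\prod_kM_k(F_k)$ and $F=\prod_kF_k$; see [AAK, §§1–2].

Hochschild cohomology commutes with products of coefficient modules. Also $HH^n(U,zU)=HH^n(zU,zU)$ for a central idempotent $z$, and likewise for $F$. Morita invariance now gives
$$HH^n(U,U)\cong\prod_kHH^n(F_k,F_k)\cong HH^n(F,F).$$

The ring $F$ is von Neumann regular and self-injective (see [Th]). Self-injectivity gives $HH^n(F,F)=\operatorname{Hom}_F(HH_n(F),F)$.

The localizations of $F$ at prime ideals are fields containing $\mathbb C$, hence filtered unions of smooth $\mathbb C$-algebras. Hochschild homology and Kähler differentials commute with localization and filtered unions. So the Hochschild–Kostant–Rosenberg theorem [Lo, §3.4] gives $HH_n(F)\cong\Omega^n_{F/\mathbb C}$. Finally, $\operatorname{Hom}_F(\Omega^n_{F/\mathbb C},F)$ is the space of alternating multiderivations.

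If $Z$ is atomic, then $F$ is a product of copies of $\mathbb C$ and has no nonzero derivations.

Otherwise $F$ has a direct summand $F_0=L^0(\Omega)$ with $\Omega$ a nonatomic probability space. Choose independent uniform random variables $s_1,\dots,s_n$ on $\Omega$. Every nonzero polynomial in them is invertible in $F_0$, so they are algebraically independent in every residue field.

Hence $ds_1\wedge\dots\wedge ds_n$ is nonzero in every localization, and generates a free $F_0$-submodule of $\Omega^n_{F_0/\mathbb C}$. By self-injectivity some $F_0$-linear functional maps it to $1$. Thus $HH^n(U,U)\ne0$. ∎

## References

[AAK] S. Albeverio, Sh. A. Ayupov, K. K. Kudaybergenov, *Structure of derivations on various algebras of measurable operators for type I von Neumann algebras*, J. Funct. Anal. 256 (2009).

[AK] Sh. A. Ayupov, K. K. Kudaybergenov, *Innerness of continuous derivations on algebras of measurable operators affiliated with finite von Neumann algebras*, arXiv:1306.0251.

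[BCS1] A. F. Ber, V. I. Chilin, F. A. Sukochev, *Continuity of derivations of algebras of locally measurable operators*, Integral Equations Operator Theory 75 (2013).

[BCS2] A. F. Ber, V. I. Chilin, F. A. Sukochev, *Continuous derivations on algebras of locally measurable operators are inner*, Proc. London Math. Soc. 109 (2014); see also arXiv:1302.4883.

[BKS] A. Ber, K. Kudaybergenov, F. Sukochev, *Derivations of Murray–von Neumann algebras*, J. Reine Angew. Math. 791 (2022).

[CS] E. Christensen, A. M. Sinclair, *Module mappings into von Neumann algebras and injectivity*, Proc. London Math. Soc. 71 (1995).

[EGOW] K. Efremenko, A. Garg, R. Oliveira, A. Wigderson, *Barriers for rank methods in arithmetic complexity*, ITCS 2018.

[Fl] H. Flanders, *On spaces of linear transformations with bounded rank*, J. London Math. Soc. 37 (1962).

[Kw] S. Kwapień, *On the form of a linear operator in the space of all measurable functions*, Bull. Acad. Polon. Sci. 21 (1973).

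[Lo] J.-L. Loday, *Cyclic Homology*, Springer, 1992.

[Ma] B. Maurey, *Théorèmes de factorisation pour les opérateurs linéaires à valeurs dans les espaces $L^p$*, Astérisque 11 (1974).

[Po] S. Popa, *On a problem of R. V. Kadison on maximal abelian \*-subalgebras in factors*, Invent. Math. 65 (1981).

[PR] G. Pisier, É. Ricard, *The non-commutative Khintchine inequalities for $0<p<1$*, arXiv:1412.0222.

[SS] A. M. Sinclair, R. R. Smith, *Hochschild Cohomology of von Neumann Algebras*, London Math. Soc. Lecture Note Series 203, 1995.

[Th] A. Thom, *$L^2$-cohomology for von Neumann algebras*, Geom. Funct. Anal. 18 (2008).

[Ye] F. J. Yeadon, *Convergence of measurable operators*, Proc. Cambridge Philos. Soc. 74 (1973).
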